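\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sk}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title[A basis-free proof of Roberts' theorem]{A basis-free proof of Roberts' irreducibility theorem for quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roberts proved that the $SU(2)$ TQFT representation of the mapping class group of a closed surface is irreducible at every odd prime level. We give a half-page proof that uses no basis of the representation space. Its main step is a one-line computation with planar curves in $S^3$, which shows that an operator commuting with all curve operators is a scalar.
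\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g$. Let $V$ be the space assigned to $\Sigma$ by the $SU(2)$ TQFT at level $r\ge 3$, with Kauffman variable $A=e^{2\pi i/4r}$. The mapping class group of $\Sigma$ acts projectively on $V$.

\begin{thm}[Roberts \cite{Ro}]
If $r\ge 3$ is prime, then $V$ is irreducible, for every genus $g$.
\end{thm}

\subsection*{Previous proofs}
Primality is used to make the twist coefficients of the different colours distinct. From there, I know of three routes to the theorem. All three work with the basis of $V$ given by admissible colourings of a trivalent graph.

\begin{enumerate}
\item Roberts \cite{Ro} constructs a second basis in genus one and uses it to show that the vacuum vector is cyclic. He then shows that the twists along a pants decomposition have one-dimensional joint eigenspaces, spanned by the graph basis. So the commutant is scalar, and unitarity gives irreducibility.

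\item One can quote the fact that the curve operators generate $\End(V)$, and express them through Dehn twists. Godfard \cite[Appendix A]{Go} argues this way for $SO(3)$. The deduction is short, but the work lies in the quoted fact. Bonahon and Wong \cite{BW} prove it by an induction on coloured graphs, using non-vanishing $6j$-symbols. Koberda and Santharoubane \cite[Proposition 3.2]{KS}, following \cite{BHMV}, and March\'e \cite{Ma} prove it with graph bases for a doubled surface.

\item Kuperberg and Ming \cite{KM} induct over surfaces with coloured boundary, starting from computations on the four-holed sphere and the one-holed torus.
\end{enumerate}

Several of these papers also treat surfaces with boundary, which we do not.

\subsection*{What is new}
The contribution is the proof of Lemma~\ref{commutant}, which computes the commutant of the curve operators directly from the definition of $V$. A vector of $V$ is determined by its pairings with links in a complementary handlebody. It is enough to use planar links, and these act on the vacuum by scalars. The resulting identity \eqref{key} replaces the multiplicity-one argument in (1) and the generation theorem in (2).

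The proof needs no pants decomposition, coloured graph, fusion rule or change of basis, and it is the same in every genus. Two ideas are kept from \cite{Ro} and proved again here: pushing links to the boundary to generate $V$ from the vacuum, and the distinctness of the twist coefficients. In particular, Lemma~\ref{twist} is not new.

\section{The representation}\label{setup}

This section recalls the standard construction \cite{BHMV,Li,Ro94}. Everything in it holds for all $r\ge3$, including the levels at which $V$ is reducible.

Write $\Sk(M)$ for the complex Kauffman bracket skein module of an oriented $3$-manifold $M$. A trivial circle has value $\delta=-A^2-A^{-2}$, and the bracket of the empty link in $S^3$ is $1$. Let $P\subset\R^2$ be a disc with $g$ holes, and put
\[
H'=P\times[0,1]\subset\R^3\subset S^3,\qquad H=\overline{S^3\setminus H'},\qquad \Sigma=H\cap H'.
\]
Both $H$ and $H'$ are handlebodies of genus $g$. Taking the bracket of a union of links gives a bilinear pairing $\langle\ ,\ \rangle\colon\Sk(H)\times\Sk(H')\to\C$. The TQFT space is the finite-dimensional quotient
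\[
V=\Sk(H)\big/\{x:\langle x,y\rangle=0\text{ for all }y\in\Sk(H')\}.
\]
This is the space $V_{2r}(\Sigma)$ of \cite{BHMV} (see Proposition 1.9 there, or \cite[\S2.1]{Ko}), with which Roberts identifies his reduced skein space. The \emph{vacuum} $v_0\in V$ is the class of the empty link. Let $\eps(x)=\langle x,\emptyset\rangle$ be the bracket of $x$ in $S^3$, so that $\eps(v_0)=1$.

A \emph{multicurve} $\mu\subset\Sigma$ is a disjoint union of $|\mu|\ge0$ simple closed curves, framed by $\Sigma$. The \emph{curve operator} $C_\mu$ adjoins $\mu$ to a link in $H$, just inside the boundary. It is well defined on $V$ because $\mu$ can equally be pushed into $H'$. It is the product of the commuting operators $C_\gamma$, as $\gamma$ runs over the components of $\mu$.

The Dehn twist along a simple closed curve $\gamma$ acts by the operator $T_\gamma$ that adjoins $\gamma$ with framing $-1$, coloured by Lickorish's element $\Omega$. A subspace is invariant if every $T_\gamma$ preserves it, so the projective ambiguity plays no role.

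Put $q=-A=A^{2r+1}$, which is again a primitive $4r$th root of unity. We use two standard facts.

\begin{itemize}
\item[(E)] \emph{Eigenvalues.} For each $\gamma$ there is a decomposition $V=V_1\oplus\dots\oplus V_{r-1}$, with some summands possibly zero, such that on $V_n$
\[
C_\gamma=z_n:=-q^{2n}-q^{-2n},\qquad T_\gamma=\kappa\,q^{n^2}.
\]
Here $\kappa\neq0$ is independent of $n$.

\item[(U)] \emph{Unitarity.} Gluing $H$ to its mirror image defines a non-degenerate Hermitian form on $V$, for which every $C_\gamma$ is self-adjoint. For $A=e^{2\pi i/4r}$ this form is definite \cite[\S\S1, 4]{BHMV}.
\end{itemize}

Roberts' proof also takes the twist eigenvalues and, implicitly, unitarity as known. The usual derivations of these facts mention the graph basis, but our argument does not depend on it through them. Appendix~\ref{appE} checks (E) from the definition of $T_\gamma$, and Appendix~\ref{appU} shows that definiteness can be dropped from (U).

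\section{The proof}

\begin{lemma}\label{commutant}
An endomorphism $\theta$ of $V$ that commutes with all curve operators is a scalar.
\end{lemma}

\begin{proof}
After subtracting a scalar from $\theta$, we may assume that $\eps(\theta v_0)=0$. We show that $\theta=0$.

Let $\beta$ be a multicurve in the top face $P\times\{1\}$ of $H'$. Its components bound disjoint discs in the half-space $\R^2\times[1,\infty)\subset H$, so $C_\beta v_0=\delta^{|\beta|}v_0$. Hence
\begin{equation}\label{key}\tag{$*$}
\langle\theta v_0,\beta\rangle=\eps(C_\beta\,\theta v_0)=\eps(\theta\, C_\beta v_0)=\delta^{|\beta|}\,\eps(\theta v_0)=0 .
\end{equation}
Such $\beta$ span $\Sk(H')$: draw a link as a diagram on $P$ and resolve its crossings. So $\theta v_0=0$, by the definition of $V$.

It follows that $\theta C_\mu v_0=C_\mu\theta v_0=0$ for every multicurve $\mu\subset\Sigma$. The vectors $C_\mu v_0$ span $V$: push a link off a spine of $H$, draw it as a diagram on $\Sigma$, and resolve its crossings. So $\theta=0$.
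\end{proof}

\begin{lemma}\label{twist}
If $r$ is an odd prime, then $C_\gamma$ is a polynomial in $T_\gamma$.
\end{lemma}

\begin{proof}
Suppose that $q^{m^2}=q^{n^2}$ with $0<m<n<r$. Then $4r$ divides $(n-m)(n+m)$. The two factors have the same parity, so both are even, and one of them is therefore divisible by $2r$. This is impossible, since both lie strictly between $0$ and $2r$. So there is a polynomial $p$ with $p(\kappa q^{n^2})=z_n$ for all $0<n<r$, and $C_\gamma=p(T_\gamma)$ by (E).
\end{proof}

\begin{proof}[Proof of the theorem]
An invariant subspace $W\subset V$ is preserved by every $C_\gamma$, by Lemma~\ref{twist}. These operators are self-adjoint, so they commute with the orthogonal projection onto $W$. By Lemma~\ref{commutant} this projection is a scalar. Hence $W=0$ or $W=V$.
\end{proof}

\appendix

\section{The eigenvalues}\label{appE}

A reader who accepts (E) and (U) needs neither appendix. In both appendices, $r\geq 3$ is arbitrary and $A$ may be any primitive $4r$th root of unity.

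We first recall the standard Gauss sum computation behind (E). Let $S_0=1$, $S_1=z$, $S_{k+1}=zS_k-S_{k-1}$ be the Chebyshev polynomials. We use three textbook properties of the Jones--Wenzl idempotents $f^{(a)}$ \cite[Chapters 13--14]{LiBook}:
\begin{itemize}
\item the closure of $f^{(a)}$ in an annulus is $S_a$ of the core;
\item a positive curl multiplies $f^{(k-1)}$ by $(-1)^{k-1}A^{k^2-1}=q^{k^2-1}$;
\item any diagram in $S^3$ containing $f^{(r-1)}$ has bracket zero.
\end{itemize}
Up to a non-zero constant, $\Omega$ is $\sum_{k=1}^{r-1}S_{k-1}(\delta)S_{k-1}(z)$. Dropping that constant, we get
\[
S_{r-1}(C_\gamma)=0,\qquad T_\gamma=F(C_\gamma),\quad\text{where }
F(z)=\sum_{k=1}^{r-1}q^{1-k^2}S_{k-1}(\delta)\,S_{k-1}(z).
\]

Put $\{k\}=q^{2k}-q^{-2k}$. For $0<n<r$ the recursion gives $S_{k-1}(z_n)=(-1)^{k-1}\{kn\}/\{n\}$. So the roots of $S_{r-1}$ are the distinct real numbers $z_1=\delta,z_2,\dots,z_{r-1}$, and $V$ is the direct sum of the spaces $V_n=\ker(C_\gamma-z_n)$. On $V_n$ the operator $T_\gamma$ is the scalar
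\[
F(z_n)=\frac{q}{\{1\}\{n\}}\sum_{k=1}^{r-1}q^{-k^2}\{k\}\{kn\}.
\]
The summand is even and $2r$-periodic in $k$, and it vanishes at $k=0$ and $k=r$. The sum is therefore half the sum over all $k$ modulo $2r$. Completing the square gives
\[
\sum_{k\bmod 2r}q^{-k^2+2km}=G\,q^{m^2},\qquad\text{where } G=\sum_{k\bmod 2r}q^{-k^2}.
\]
Expanding $\{k\}\{kn\}$ into its four terms, we obtain
\[
F(z_n)=\frac{qG}{\{1\}\{n\}}\bigl(q^{(n+1)^2}-q^{(n-1)^2}\bigr)=\kappa\,q^{n^2},\qquad \kappa=\frac{q^2G}{\{1\}}.
\]
Finally, $\kappa\ne0$ because $T_\gamma$ is invertible. This proves (E).

\section{Definiteness is not needed}\label{appU}

In the construction of \cite{BHMV}, the Hermitian form is non-degenerate by definition. Each $C_\gamma$ is self-adjoint because $\gamma$ can be pushed to either side of $\Sigma$ in the double of $H$. These two properties are enough.

\begin{prop}
For every $r\ge3$ and every primitive $4r$th root of unity $A$, the algebra $\B\subset\End(V)$ generated by the curve operators acts irreducibly on $V$.
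\end{prop}

\begin{proof}
Resolving crossings in $\Sigma\times[0,1]$ shows that the $C_\mu$ span $\B$. Each $C_\mu$ is a product of commuting self-adjoint operators with real eigenvalues, so it is self-adjoint with real eigenvalues.

Let $W\subset V$ be a simple $\B$-submodule. Then $W^\perp$ is a submodule, and the form pairs $W$ perfectly with $V/W^\perp$. So the traces of $C_\mu$ on $W$ and on $V/W^\perp$ are complex conjugates. They are real, hence equal. Finite-dimensional modules over a complex algebra that have the same traces have the same composition factors, so $V/W^\perp\cong W$.

The composite $V\to V/W^\perp\cong W\subset V$ commutes with $\B$ and has image $W\neq0$. It is a scalar by Lemma~\ref{commutant}, whose proof did not use the value of $A$. Hence $W=V$.
\end{proof}

With Lemma~\ref{twist}, this proves the theorem for every primitive $4r$th root of unity. It also recovers the $SU(2)$ case of the irreducibility theorem of Bonahon and Wong \cite{BW}.

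\end{document}
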